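# The chromatic number of the Cayley table of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Cayley table of every finite group of order $n$ can be partitioned into at most $n+2$ partial transversals. With the Hall–Paige theorem, this determines the chromatic number of every finite Cayley table and proves a conjecture of Goddyn, Halasz and Mahmoodian. We also disprove the higher-dimensional version of that conjecture, due to Bailey and Cameron.

## 1. Introduction

A *partial transversal* of a Latin square is a set of cells no two of which share a row, a column or a symbol. The *chromatic number* of the square is the least number of partial transversals that partition its cells. Cavenagh and Kuhl [4], and independently Besharati, Goddyn, Mahmoodian and Mortezaeefar [2], conjectured that a Latin square of order $n$ has chromatic number at most $n+1$ for odd $n$, and at most $n+2$ for even $n$.

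Write $\chi(G)$ for the chromatic number of the Cayley table of a group $G$ of order $n$. The Hall–Paige conjecture [9], proved by Wilcox [13], Evans [5] and Bray [3], says that this table has a transversal if and only if the Sylow $2$-subgroups of $G$ are trivial or non-cyclic. In that case $\chi(G)=n$. Otherwise every partial transversal has at most $n-1$ cells, so $\chi(G)\ge n+2$. Goddyn, Halasz and Mahmoodian [8] conjectured that equality holds.

### Previous results

The conjecture was known for:

- cyclic groups [2, 4] and groups of order at most $8$ [2];
- abelian groups (Goddyn, Halasz and Mahmoodian [8]);
- dihedral groups (Shokri and Akbari [12], November 2026).

For a general group of order $n\ge3$ with Sylow $2$-subgroups of order $2^l$, the known bounds were $\chi(G)\le\min\{3n/2,\ n+n/2^{l-1}\}$ [8], and $\chi(G)=n+o(n)$ from hypergraph colouring [11]. Goddyn and Halasz [7] proved that there is always a partial transversal of size $n-1$.

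### New results

**Theorem A.** *Let $G$ be a group of order $n$ with a non-trivial cyclic Sylow $2$-subgroup. Then its Cayley table can be partitioned into $n$ partial transversals of size $n-1$ and two of size $n/2$. Consequently, for every finite group $G$,*
$$
\chi(G)=\begin{cases}|G|+2&\text{if its Sylow $2$-subgroups are non-trivial and cyclic,}\\ |G|&\text{otherwise.}\end{cases}
$$

The *diagonal graph* $\Gamma(G,m)$ has vertex set $G^m$. Two tuples are adjacent if they differ in exactly one coordinate, or if they have the form $(g_1,\dots,g_m)$ and $(xg_1,\dots,xg_m)$ with $x\ne1$. We have $\chi(\Gamma(G,2))=\chi(G)$.

The colourings of Bray, Cai, Cameron, Spiga and Zhang [3] show that $\chi(\Gamma(G,m))=|G|$ if $m$ is odd, or if the Sylow $2$-subgroups of $G$ are trivial or non-cyclic. Bailey and Cameron [1, §6] conjectured that the value is $|G|+2$ in all other cases. We show that this is always an upper bound but is not always attained.

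**Theorem B.** *For every finite group $G$ and every $m\ge2$ we have $\chi(\Gamma(G,m))\le|G|+2$. If $16$ divides $|G|$ and $m\ge3$, then $\chi(\Gamma(G,m))=|G|$.*

For example, $\Gamma(\mathbb Z_{16},4)$ has chromatic number $16$, where the conjecture predicts $18$.

### Method

We start from the idea in [3] that complete mappings, assembled block by block over cosets as in [9, 13], give optimal colourings. Our groups have no complete mapping, but their chief factors of odd order do. We use those to lift a nearly optimal colouring through a chief series, and we control the position of its defects so that the same two extra colours always suffice.

Splitting the table into sets of $2n$ cells and deleting two cells from each is the strategy of [8]; such sets are also used in [12]. The new ingredient is a structure, called a *scheme*, that survives every extension by a group of odd order.

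## 2. A signed graph

Let $G$ have order $n=2h$, and fix an involution $\iota\in G$. After permuting the columns of the Cayley table, the cell $(a,b)$ contains the symbol $ab^{-1}$.

Define a bipartite multigraph $X(G)$ as follows. Its *row vertices* and its *column vertices* are two copies of the set of cosets $a\langle\iota\rangle$. Its edges are the pairs of cells
$$[a,b]=\{(a,b),(a\iota,b\iota)\}.$$
The edge $[a,b]$ joins the row vertex $a\langle\iota\rangle$ to the column vertex $b\langle\iota\rangle$ and has *label* $ab^{-1}$. There are $2h$ vertices and $2h^2$ edges. A set of edges is *rainbow* if its labels are distinct.

Choose a coset representative for each vertex. An edge is *positive* if it contains the cell formed by the representatives of its ends, and *negative* otherwise. Changing a representative reverses the signs of all edges at that vertex.

A cycle, possibly of length two, is *positive* if it has an even number of negative edges. This does not depend on the representatives. A set of edges is *balanced* if all its cycles are positive. Equivalently, the representatives can be chosen to make all its edges positive (Harary [10]; choose them along a spanning forest).

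Call a set of edges *good* if it is rainbow, balanced and of maximum degree at most $2$.

**Lemma 1.** *The cells of a good set of $s$ edges can be partitioned into two partial transversals of size $s$.*

*Proof.* Choose representatives making all its edges positive. The set is bipartite with maximum degree at most $2$, so it is a disjoint union of two matchings. From each edge of the first matching take the cell formed by the representatives. From each edge of the second take the other cell. These $s$ cells have distinct rows, columns and symbols, and so do the remaining $s$ cells. ∎

A *cherry* is a pair of edges with the same row end, called its *centre*, and different column ends.

**Definition.** A *scheme* for $G$ is a partition of the edges of $X(G)$ into $h$ rainbow $2$-factors, with a distinguished cherry in each factor, satisfying the following conditions. (From now on, "cherry" refers to the distinguished ones.)

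- **(S1)** In each factor, every cycle not containing the cherry is positive.
- **(S2)** The $2h$ cherry edges have distinct labels.
- **(S3)** Each row vertex is the centre of at most two cherries, and each column vertex lies on at most three cherry edges.
- **(S4)** One edge can be selected from each cherry so that the selected edges form a good set.

All groups we consider have cyclic Sylow $2$-subgroups. Their involutions are therefore conjugate, and the choice of $\iota$ is immaterial.

**Lemma 2.** *If $G$ has a scheme, then its Cayley table has a partition as in Theorem A.*

*Proof.* Delete the selected edge from each factor. By (S1), this leaves $h$ good sets of $n-1$ edges. The deleted edges form a good set of $h$ edges. Apply Lemma 1. ∎

## 3. Lifting schemes

**Proposition 3.** *Let $V$ be a normal elementary abelian subgroup of $G$, of odd order $q>1$. If $\bar G=G/V$ has a scheme, then so does $G$.*

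*Proof.* Use the image of $\iota$ to define $X(\bar G)$. There is a natural projection $X(G)\to X(\bar G)$. Given representatives for $X(\bar G)$, represent each vertex of $X(G)$ by its unique element that maps to a representative. The projection then preserves signs. In particular, the preimage of a balanced set is balanced.

**Blocks.** Write $V$ additively when computing inside it. The edges above $[\bar a,\bar b]$ are the $q^2$ edges $[au,bw]$ with $u,w\in V$. They form a complete bipartite graph, and two of them have the same label exactly when they have the same value of $u-w$.

Call a linear map $A$ of $V$ *admissible* if $A$ and $A-1$ are invertible; that is, $-A$ is a complete mapping. For example, $-1$ is admissible. If $A$ is admissible and $c$ is a permutation of $V$, then the maps
$$u\longmapsto Au+c(k)\qquad(k\in V)\tag{1}$$
partition the block into $q$ rainbow perfect matchings. This holds whether they are read from rows to columns or from columns to rows.

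Let $F$ be a factor of the scheme for $\bar G$. Choose a family (1) above each edge of $F$, and let $F_k$ be the union of the matchings with index $k$. The sets $F_k$ are rainbow $2$-factors partitioning the preimage of $F$.

Let $Z$ be the cycle of $F$ containing the cherry. Above edges outside $Z$, make any choice. All resulting cycles there are positive.

**Going round $Z$.** Write $Z=v_0v_1\cdots v_{2\ell}$, where $v_{2\ell}=v_0$ and $v_0v_1v_2$ is the cherry. Since $v_0\ne v_2$, we have $2\ell\ge4$.

Successively choose $g_i\in G$ with $\bar g_i\in v_i$, so that $\bar g_{i-1}$ and $\bar g_i$, in the appropriate order, form a cell of the $i$th edge of $Z$. We may take $g_{2\ell}=g_0\iota^\varepsilon$ with $\varepsilon\in\{0,1\}$. Give the vertex $g_iu\langle\iota\rangle$ above $v_i$ the coordinate $u\in V$. If $J$ denotes conjugation by $\iota^\varepsilon$ on $V$, then $J^2=1$ and
$$g_{2\ell}\,u\langle\iota\rangle=g_0\,(Ju)\langle\iota\rangle .$$

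Let $f_{i,k}$ be the map (1) used above the $i$th edge, read from $v_{i-1}$ to $v_i$. The cycles of $F_k$ above $Z$ correspond to the cycles of the permutation
$$\mu_k=J\circ f_{2\ell,k}\circ\cdots\circ f_{1,k}$$
of $V$. A cycle of $\mu_k$ of even length gives a cycle that goes round $Z$ an even number of times, and hence is positive. So (S1) holds if $\mu_k$ has just one cycle of odd length and the new cherry lies on the corresponding cycle of $F_k$.

**Case $q\ge5$.** Identify $V$ with the additive group of $\mathbb F_q$, and choose $\lambda\in\mathbb F_q\setminus\{0,\pm1\}$.

There is a scalar $A\in\mathbb F_q\setminus\{0,1\}$ for which $A+J$ is invertible. Indeed, $A+J$ is singular only if $A=-(Jv)/v$ for some $v\neq0$. Since $v$ and $-v$ give the same value, this excludes at most $(q-1)/2<q-2$ scalars. Both $A$ and $-JA^{-1}$ are then admissible. Put
$$
\begin{aligned}
f_{1,k}(u)=f_{2,k}(u)&=(1+\lambda)k-u, &\qquad f_{3,k}(u)&=A(u-\lambda k),\\
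f_{4,k}(u)&=J(\lambda k-A^{-1}u), & f_{i,k}(u)&=k-u\quad(i\ge5).
\end{aligned}
$$
These families have the form (1), and $\mu_k(u)=2\lambda k-u$. The only odd cycle of $\mu_k$ is the fixed point $\lambda k$. Take as the cherry of $F_k$ the path with coordinates $(\lambda k,k,\lambda k)$ above $v_0v_1v_2$. Then (S1) holds.

Since $\lambda\ne0,1$, the $q$ new cherry edges above any old cherry edge form a rainbow perfect matching of its block. So (S2) and (S3) are inherited. For (S4), select the cherry edges above the previously selected edges.

**Case $q=3$.** Here $V=\mathbb F_3$ and $J=\pm1$. By (S3), each column vertex of $X(\bar G)$ lies on at most three cherry edges. Assign to these edges *distinct* vertices above that column vertex.

Let $y$ and $y'$ be the coordinates of the vertices assigned to the cherry edges $v_0v_1$ and $v_1v_2$ of $F$. For a constant $d\in\mathbb F_3$, put
$$
f_{1,k}(u)=k+y-u,\qquad f_{2,k}(u)=k+y'-u,\qquad f_{2\ell,k}(u)=k+d-u,
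$$
and $f_{i,k}(u)=k-u$ for $2<i<2\ell$. Then
$$\mu_k(u)=J(u+y'-y+d).$$
If $J=1$, choose $d$ to make this a $3$-cycle. If $J=-1$, choose $d$ to make it the transposition fixing $y$. In both cases the unique odd cycle contains $y$. Take the cherry of $F_k$ to have coordinates $(y,k,y')$. Then (S1) holds.

The three new cherry edges above an old one share their column end, and have distinct row ends and distinct labels. By our assignment, no other cherry edge meets that column end. This gives (S2) and (S3).

Select the cherry edge above $v_0v_1$ for $k=0,1$, and the one above $v_1v_2$ for $k=2$. The selected set is rainbow and has maximum degree at most $2$. Two selected edges at the same column vertex lie above the same edge of $X(\bar G)$, so they have the same sign. Pairing the edges of a cycle at its column vertices shows that the cycle is positive. This proves (S4). ∎

## 4. Base cases

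### 4.1 Cyclic groups

**Lemma 4.** *If $h\ge2$, and either $3\nmid h$ or $h=3$, then $\mathbb Z_{2h}$ has a scheme.*

*Proof.* Here $\iota=h$, and vertices are residues modulo $h$. For $0\le j<h$ let
$$F_j=\{[a,b]:a+b\in\{-2j,-2j-1\}\}.$$
These sets partition the edges. Each is the union of a perfect matching carrying all even labels and one carrying all odd labels. It is a Hamilton cycle, since it joins row $a$ to row $a+1$ by a path of length two. At row $a$, its edges have labels $2(a+j)$ and $2(a+j)+1$, and column ends $-(a+2j)$ and $-(a+2j+1)$.

Centre the cherry of $F_j$ at $a_j$, where $a_j=j+1$ if $h$ is even and $j\ge h/2$, and $a_j=j$ otherwise. The numbers $a_j+j$ are distinct modulo $h$, which gives (S2). Each row vertex is a centre at most twice. The cherry's column ends are $-(3j+1)$ and one of $-3j$, $-(3j+2)$.

If $3\nmid h$, then $j\mapsto3j$ permutes $\mathbb Z_h$, so (S3) holds. Select the edge ending at $-(3j+1)$. The selected edges have distinct column ends, so they form a forest, and (S4) holds.

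If $h=3$, the centres are distinct and all three cherries have column ends $0$ and $-1$. Select the edge to $0$ from two cherries and the edge to $-1$ from the third. ∎

### 4.2 Generalised dihedral groups

For an abelian group $B$ of odd order, let $D(B)=B\rtimes\langle\iota\rangle$, with $\iota$ acting by inversion. Use the elements of $B$ as representatives. Row $x$ and column $y$ are joined by a positive edge $(x,y)^+$ with label $x-y$, and a negative edge $(x,y)^-$ with label $(x+y)\iota$. Translations of $B\times B$ preserve signs and equality of labels.

**Lemma 5.** *$D(B)$ has a scheme if $B$ is $\mathbb Z_p$ for a prime $p\ge5$, or $\mathbb Z_3^2$, or $\mathbb Z_9$.*

*Proof.* In each case we give an endomorphism $\beta$ and permutations $f,g$ of $B$ such that:

(a) each of $x\pm\beta x$, $\ f(x)-x$, $\ g(x)+x$, $\ f(x)-\beta x$, $\ g(x)-\beta x$ is a bijective function of $x$;

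(b) $f^{-1}g$ has exactly one cycle of odd length, and that length exceeds $1$.

Given these, $F=\{(x,f(x))^+,(x,g(x))^-:x\in B\}$ is a rainbow $2$-factor. Its translates by $(j,\beta j)$, for $j\in B$, partition the edges, by the last two conditions in (a).

A cycle of $f^{-1}g$ of length $r$ corresponds to a cycle of $F$ with $r$ negative edges. Centre the cherry of $F$ at a point $x_0$ of the odd cycle, and translate it along with $F$. Then (S1) holds and the centres are distinct. Also (S2) holds, because $1\pm\beta$ are bijective. If $\beta$ is bijective, each column vertex lies on one positive and one negative cherry edge. Then (S3) holds, and selecting the positive edges gives (S4).

*For $B=\mathbb Z_p$,* take $\beta=3$, $f(x)=2x+1$ and $g(x)=2x$. Then (a) holds, and $f^{-1}g$ is a $p$-cycle.

*For $B=\mathbb Z_3^2$,* identify $B$ with $\mathbb F_9=\mathbb F_3(i)$, where $i^2=-1$, and put $\lambda=1+i$. Take $\beta=i$, $f(x)=\lambda x$ and $g(x)=\lambda(x^3+1)$. The additive maps $\lambda x^3+x$ and $\lambda x^3-ix$ have trivial kernels, because $-1$ and $i$ are squares and $\lambda$ is not. The rest of (a) is immediate. The permutation $f^{-1}g:x\mapsto x^3+1$ consists of a $3$-cycle and a $6$-cycle.

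*For $B=\mathbb Z_9$,* take $\beta=3$, $f(x)=2x+1$, and $g$ as follows.

| $x$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $g(x)$ | 0 | 5 | 2 | 8 | 6 | 3 | 1 | 7 | 4 |
| $g(x)+x$ | 0 | 6 | 4 | 2 | 1 | 8 | 7 | 5 | 3 |
| $g(x)-3x$ | 0 | 2 | 5 | 8 | 3 | 6 | 1 | 4 | 7 |

Then (a) holds, and $f^{-1}g=(1\ 2\ 5)(0\ 4\ 7\ 3\ 8\ 6)$. With $x_0=1$, the cherries are
$$\{(1+j,\,3+3j)^+,\ (1+j,\,5+3j)^-\}\qquad(j\in\mathbb Z_9).$$
Each column vertex lies on at most three of these edges, so (S3) holds. Select the positive edge for $0\le j\le5$ and the negative edge for $6\le j\le8$. The selected edges have distinct row ends and column degrees at most $2$, which gives (S4). ∎

We treat $S_3=D(\mathbb Z_3)$ directly.

**Lemma 6.** *The Cayley table of $S_3$ has a partition as in Theorem A.*

*Proof.* The edges $(1,0)^+,(1,1)^+,(0,1)^+,(0,2)^-,(2,2)^-$ form a rainbow path. Its three translates by $(j,j)$, together with the rainbow matching $\{(x,x+1)^-:x\in\mathbb Z_3\}$, partition the edges of $X(S_3)$. Apply Lemma 1. ∎

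Lemma 6 does not provide a scheme, so we need one more family.

### 4.3 The groups $\mathbb F_p^2\rtimes S_3$

**Lemma 7.** *Let $p\ge5$ be prime, and let $V$ be the two-dimensional irreducible $\mathbb F_pS_3$-module. Then $G=V\rtimes S_3$ has a scheme.*

*Proof.* Write $S_3=\langle\omega,\iota\rangle$ with $\omega$ of order $3$. On $V$ we have $1+\omega+\omega^2=0$, so $1\pm\omega$ and $1\pm\omega^2$ are invertible.

Choose a basis with $\iota e_1=e_1$ and $\iota e_2=-e_2$, and put $\varphi(ae_1+be_2)=b$. By irreducibility, $\varphi(\omega^{\pm1}e_1)\ne0$. Partition $V$ into
$$V_1=\varphi^{-1}\{1,\dots,\tfrac{p-1}2\},\qquad V_2=\varphi^{-1}\{0,-1,\dots,-\tfrac{p-1}2\}.$$

Use the row representatives $u\omega^x$ and the column representatives $\omega^yw$, where $u,w\in V$ and $x,y\in\mathbb Z_3$. An edge above $(x,y)^\pm\in X(S_3)$ then has coordinates $(u,w)$. With brackets evaluated in the module $V$, its label is
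$$(u-\omega^xw)\cdot\omega^{x-y}\ \text{ if it is positive},\qquad (u-\omega^x\iota w)\cdot\omega^{x+y}\iota\ \text{ if it is negative}.\tag{2}$$

**Matchings.** Put $A_0=2$ and $A_1=A_2=1$. Partition the block above $(x,y)^+$ according to the value of $u-A_xw$, and the block above $(x,y)^-$ according to the value of $u+A_x\iota w$. Since $A_x\pm\omega^x$ are invertible, the parts are rainbow perfect matchings.

We index the matchings of each block by $\alpha\in V$. For $x=0$ the indexing is arbitrary. For $x\in\{1,2\}$ put
$$w_{xy}(\alpha)=\alpha+t_{xy},\qquad u_{xy}(\alpha)=\alpha+\omega^xw_{xy}(\alpha),$$
where $t_{1y}=a_{1y}e_1$ and $t_{2y}=a_{2y}e_1-e_2$. The scalars $a_{xy}$ are chosen below. Give the index $\alpha$ to the matchings containing, respectively,
$$\text{the positive edge }(u_{xy}(\alpha),w_{xy}(\alpha))\quad\text{and}\quad\text{the negative edge }(u_{xy}(\alpha),\iota w_{xy}(\alpha)).\tag{3}$$
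These indexings are bijective, because the affine maps $u_{xy}-w_{xy}$ and $u_{xy}+w_{xy}$ have the invertible linear parts $\omega^x$ and $2+\omega^x=1-\omega^{2x}$.

**Factors.** In $X(S_3)$, let
$$E(x,y)=\{(x+s,y-s)^+,\ (x+s,y+s)^-:s\in\mathbb Z_3\}.$$
This is a rainbow $2$-factor, consisting of the $2$-cycle $(x,y)^\pm$ and a positive $4$-cycle. For fixed $x$, the three factors $E(x,y)$ partition the edges of $X(S_3)$.

For $x\in\{1,2\}$, $\alpha\in V_x$ and $y\in\mathbb Z_3$, let $F_{\alpha,y}$ be the union of the matchings of index $\alpha$ above the edges of $E(x,y)$. These rainbow $2$-factors partition the edges of $X(G)$. Take (3) as the cherry of $F_{\alpha,y}$. Its column ends differ, because $\varphi(w_{xy}(\alpha))\ne0$ for $\alpha\in V_x$.

**(S1).** Cycles above the positive $4$-cycle are positive. Above the $2$-cycle, write $w=w_{xy}(\alpha)=a_0e_1+b_0e_2$. Following a positive edge and then a negative edge sends the column coordinate $z$ to $\iota(2w-z)$. In our basis this map is
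$$(a,b)\longmapsto(2a_0-a,\ b-2b_0).$$
As $b_0\neq0$, it has one cycle of length $p$, which contains $w$, and all its other cycles have length $2p$. So every cycle avoiding the cherry is positive.

**(S2).** By (2), the cherry of $F_{\alpha,y}$ has labels $\alpha\cdot\omega^{x-y}$ and $\alpha\cdot\omega^{x+y}\iota$. Since $\alpha$ determines $x$, all these labels are distinct.

**(S3).** Consider the column vertex with representative $\omega^yz$. For each $x\in\{1,2\}$, it lies on at most one positive and at most one negative cherry edge. For $x=1$ it cannot lie on both, since $\varphi(z)$ and $-\varphi(z)$ cannot both belong to $\{1,\dots,(p-1)/2\}$. So it lies on at most three cherry edges, of which at most two are positive.

For the rows, fix $x\in\{1,2\}$ and note that
$$u_{xy}(\alpha)=-\omega^{2x}(\alpha-\omega^{-x}t_{xy}).$$
It suffices to arrange that the three sets $V_x-\omega^{-x}t_{xy}$, for $y\in\mathbb Z_3$, have no common point. Their complements are preimages under $\varphi$ of translates of an interval of size at least $(p-1)/2\ge p/3$. Because $\varphi(\omega^{-x}e_1)\ne0$, the scalars $a_{xy}$ can place these three translates anywhere. Choose them to cover $\mathbb F_p$.

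**(S4).** Select the positive edge of every cherry. The selected set is rainbow and balanced, and it has maximum degree at most $2$ by the proof of (S3). ∎

## 5. Proof of Theorem A

Let $G$ have a non-trivial cyclic Sylow $2$-subgroup. For $G=\mathbb Z_2$, use four single cells. For $G=S_3$, use Lemma 6. Assume now that $G$ is neither of these.

By Burnside's transfer theorem, $G$ has a normal subgroup $N$ of odd order such that $G/N$ is a cyclic $2$-group. By the Feit–Thompson theorem [6], $N$ is soluble. Hence the chief factors of $G$ inside $N$ are elementary abelian.

By Lemma 2 and repeated use of Proposition 3, it suffices to find $M\trianglelefteq G$ with $M\le N$ such that $G/M$ has a scheme.

If $|G:N|\ge4$, take $M=N$ and use Lemma 4.

Otherwise $|G:N|=2$ and $N\ne1$. Choose a chief factor $N/M_1$ of $G$. It is an irreducible module for a group of order $2$, so it has odd prime order $r$. Thus $G/M_1$ is cyclic or dihedral of order $2r$. Lemma 4 or Lemma 5 applies unless $G/M_1\cong S_3$.

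In that case $M_1\ne1$. Choose a chief factor $V=M_1/M_2$, and replace $G$ and $N$ by their quotients by $M_2$. Now $G/V\cong S_3$, and $V$ is an irreducible $\mathbb F_pS_3$-module for an odd prime $p$. Let $\omega\in S_3$ have order $3$. Its fixed space is a submodule of $V$, so there are two cases.

*Suppose $\omega$ fixes no non-zero vector.* Then $p\ge5$ and $V$ is the two-dimensional irreducible module. The extension splits by the Schur–Zassenhaus theorem, and Lemma 7 applies.

*Suppose $\omega$ acts trivially.* Then $|V|=p$, and $N$ is abelian of order $3p$.

- If $p\ge5$, factor out the Sylow $3$-subgroup of $N$. The quotient of $G$ has order $2p$, and Lemma 4 or Lemma 5 applies.
- If $p=3$, write $N=C_N(\iota)\times[N,\iota]$. If $C_N(\iota)=1$, then $G=D(N)$ with $|N|=9$, and Lemma 5 applies. Otherwise $|C_N(\iota)|=3$, since $G$ is non-abelian. Then $G/[N,\iota]\cong\mathbb Z_6$, and Lemma 4 applies.

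This proves that the partition exists. The formula for $\chi(G)$ follows from the Hall–Paige theorem, as explained in Section 1. ∎

## 6. Proof of Theorem B

For $m\ge3$, the map $(g_1,\dots,g_m)\mapsto(g_1g_2^{-1}g_3,g_4,\dots,g_m)$ is a graph homomorphism $\Gamma(G,m)\to\Gamma(G,m-2)$ [1, §6]. The graph $\Gamma(G,1)$ is complete of order $|G|$. So Theorem A gives $\chi(\Gamma(G,m))\le|G|+2$.

Every $\Gamma(G,m)$ contains a clique of size $|G|$. By the homomorphism above and the Hall–Paige theorem, it remains to colour $\Gamma(G,4)$ with $|G|$ colours when $G$ has a cyclic Sylow $2$-subgroup of order at least $16$.

In the next two lemmas, $n=2h$ is a power of $2$ and $n\ge16$. Say that a permutation $\pi$ of $\mathbb Z_n$ *realises* an $h$-element set $D\subset\mathbb Z_n$ if each $d\in D$ equals $\pi(u)-u$ for exactly one even $u$ and exactly one odd $u$.

**Lemma 8.** *There is a partition $\mathbb Z_n=D_0\sqcup D_1$ into two realisable sets.*

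*Proof.* Define a permutation $\theta$ of $\mathbb Z_h\setminus\{0\}$ by
$$\theta(a)=2a\quad(0<a<h/2),\qquad \theta(a)=2a+1\quad(h/2\le a<h).$$
The difference $\theta(a)-a$ takes every value except $h/2$ exactly once. For odd $w$, the same holds for $\theta_w(a)=w\,\theta(w^{-1}a)$.

Let $0<\delta<h/2$, and let $w$ be an odd integer such that $w^{-1}\delta \bmod h$ lies strictly between $h/2$ and $h$. Then $\theta(\delta)=2\delta$ and $\theta_w(\delta-w)=2\delta-w$. Define, in $\mathbb Z_n$,
$$\pi(2a)=2\theta(a)\quad(a\ne0,\delta),\qquad \pi(w+2a)=w+2\theta_w(a)\quad(a\ne0,\delta-w),$$
where $a\in\mathbb Z_h$. The unused arguments are $0,2\delta,w,2\delta-w$, and the unused values are $0,4\delta,w,4\delta-w$. Complete $\pi$ to a permutation by
$$\pi(0)=4\delta-w,\qquad\pi(w)=4\delta,\qquad\pi(2\delta)=w,\qquad\pi(2\delta-w)=0.$$
Provided $4\delta-w\ne w-2\delta$ in $\mathbb Z_n$, this permutation realises
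$$(2\mathbb Z_n\setminus\{h,2\delta\})\cup\{4\delta-w,\ w-2\delta\}.$$

First take $\delta=1$ and $w=3\pm h/4$. The inverses of these two numbers modulo $h$ are odd and differ by $h/2$, so one choice of sign is allowed. We obtain
$$D_0=(2\mathbb Z_n\setminus\{h,2\})\cup\{1-h/4,\ 1+h/4\}.$$

Next take $\delta=h/4$, with $w=h/4-1$ if $h\ge16$ and $w=-5$ if $h=8$. Since $w\equiv3\pmod4$, we have $w^{-1}\delta\equiv3h/4\pmod h$. In both cases we obtain
$$(2\mathbb Z_n\setminus\{h,h/2\})\cup\{3h/4+1,\ -h/4-1\}.$$
Adding the constant $1-3h/4$ to $\pi$ translates this set to the complement $D_1$ of $D_0$. ∎

**Lemma 9.** *There is a function $\Phi:\mathbb Z_n^3\to\mathbb Z_n$, injective in each variable separately, such that $\Phi(x+1,y+1,z+1)=\Phi(x,y,z)+h$.*

*Proof.* Let $\pi_0,\pi_1$ realise $D_0,D_1$, and put
$$L=\{(z+u,\ z+\pi_{z\bmod2}(u),\ z):u,z\in\mathbb Z_n\}.$$

Any values of two coordinates extend to exactly one point of $L$. This is clear for $(x,z)$ and for $(y,z)$. Given $(x,y)$, let $y-x\in D_i$. We need $z\equiv i\pmod2$ and $\pi_i(x-z)-(x-z)=y-x$. The first condition fixes the parity of $x-z$, so there is exactly one solution.

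For $0\le k<h$ and $\varepsilon\in\{0,1\}$, put
$$L_{k+\varepsilon h}=L+(\varepsilon,\varepsilon,\varepsilon+2k).$$
If $y-x\in D_i$, the point of this set over $(x,y)$ has third coordinate of parity $i+\varepsilon$. As $k$ varies, it takes each value of that parity once. So the sets $L_c$, for $c\in\mathbb Z_n$, partition $\mathbb Z_n^3$.

Since $L+(2,2,2)=L$, we have $L_c+(1,1,1)=L_{c+h}$. Define $\Phi=c$ on $L_c$. ∎

Colour the vertex $(x,y,z,t)$ of $\Gamma(\mathbb Z_n,4)$ by $\Phi(x,y,z)+t$. Changing one coordinate changes the colour. Adding $s\ne0$ to all four coordinates changes the colour by $s(h+1)$, which is non-zero because $h+1$ is odd. So this is a proper $n$-colouring.

Finally, let $G$ have a cyclic Sylow $2$-subgroup of order $n\ge16$. Let $N$ be its normal subgroup of odd order with $G/N\cong\mathbb Z_n$. The projection $G^4\to(G/N)^4$ sends each edge to an edge or to a single vertex. Each fibre is a right translate of $N^4$, so it induces a copy of $\Gamma(N,4)$. This graph is $|N|$-colourable, since $|N|$ is odd.

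Give each vertex the pair consisting of the colour of its image and its colour within its fibre. This is a proper colouring of $\Gamma(G,4)$ with $n|N|=|G|$ colours. ∎

**Remark.** For even $m\ge4$ and cyclic Sylow $2$-subgroups of order $2$, $4$ or $8$, Theorem B gives $|G|\le\chi(\Gamma(G,m))\le|G|+2$. We do not determine the exact value in these cases.
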